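# A Short Proof of the Price of Anarchy Bound for Perception-Parameterized Affine Congestion Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a perception-parameterized congestion game, each player weights the load caused by the others by a factor $\rho$, whereas the social cost uses a factor $\sigma$. The main theorem of Kleer and Schäfer bounds the price of anarchy of such games with affine costs by $(2\rho(1+\sigma)+1)/(\rho+1)$. Its proof takes several pages of case analysis, and for part of the parameter range it depends on a condition that was checked only numerically.

We derive the theorem from one quadratic identity. The argument treats all parameters at once and shows that the numerical condition is unnecessary. We also give short proofs of the two other general upper bounds of Kleer and Schäfer: the price of anarchy bound $\rho+1$ and the price of stability bound.

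## 1 Introduction

Congestion games, which go back to Rosenthal [12], describe players who share resources whose costs grow with the number of users. Their equilibria need not minimize the total cost. The loss is measured by the *price of anarchy* [10] for the worst equilibrium and by the *price of stability* [1] for the best one. For affine costs, the price of anarchy is $5/2$ [6].

Kleer and Schäfer [9] observed that variants with altruism, taxes or risk sensitivity all belong to one family with two parameters $\rho$ and $\sigma$. Their main result [9, Theorem 1] is the upper bound

$$
\frac{2\rho(1+\sigma)+1}{\rho+1} \tag{1}
$$

on the price of anarchy, for the three ranges in Table 1. The threshold $h(\sigma)$ is defined in Section 3, and $\Delta$ is an auxiliary function that arises in their proof. (Theorem numbers and descriptions of proofs refer to the arXiv version of [9].)

| Parameters | Argument in [9] |
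|---|---|
| $\frac12\le\sigma\le\rho\le2\sigma$ | Monotonicity in $\rho$ and $\sigma$, followed by inspection of small loads |
| $\sigma=1$, $h(1)\le\rho\le2$ | Maximization of a rational function of the loads, first along rays and then over all rays |
| $\sigma\ge\frac12$, $h(\sigma)\le\rho\le2\sigma$, provided that $\Delta(\sigma)\ge0$ | A second maximization; $\Delta$ is the difference of the two maxima, and its sign is checked numerically |

*Table 1. The three parts of [9, Theorem 1].*

**Our Results.** In Section 3 we prove (1) for all $\sigma\ge\frac12$ and $h(\sigma)\le\rho\le2\sigma$, with no assumption on $\Delta$. Since $h(\sigma)<\sigma$, this contains every row of Table 1.

As usual, the task is to show that a quadratic polynomial in the equilibrium load $x$ and the optimal load $y$ is non-negative. The key step is to expand this polynomial around the point $(\frac32,1)$. For $y\ge2$ it becomes a sum of three non-negative terms, and for $y\in\{0,1\}$ its sign is evident. This replaces all the arguments listed in Table 1.

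The proof of the main result ends with Theorem 1 and uses no outside results. The rest of the paper is complementary. We reprove the bound $\rho+1$ for $\rho\ge2\sigma$, and we show that the range of $\rho$ in Theorem 1 cannot be enlarged. In Section 4 we obtain the price of stability bound of [9] from the first two moments of a binomial random variable.

## 2 The Model, Applications and Related Work

**Congestion Games.** There are finitely many players and a finite set $E$ of resources. Player $i$ picks a strategy $s_i$ from a family $\mathcal S_i\subseteq2^E$. The *load* $x_e$ of a resource $e$ in a profile $s$ is the number of players whose strategy contains $e$. Every resource has a cost function $c_e(x)=a_ex+b_e$ with $a_e,b_e\ge0$.

**The Model of Kleer and Schäfer.** Given $\rho,\sigma\ge0$, put $\varphi(x)=x+\sigma x(x-1)$. The cost of player $i$ and the social cost are

$$
C_i^\rho(s)=\sum_{e\in s_i}c_e\big(1+\rho(x_e-1)\big),\qquad
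C^\sigma(s)=\sum_{e\in E}\big[a_e\varphi(x_e)+b_ex_e\big].
$$

**Inefficiency of Equilibria.** A profile $s$ is a *Nash equilibrium* if no player $i$ can lower $C_i^\rho$ by changing only her own strategy. Throughout, $s^*$ is a minimizer of $C^\sigma$, and $y_e$ is the load of $e$ in $s^*$. The price of anarchy is the largest value of $C^\sigma(s)/C^\sigma(s^*)$ over all Nash equilibria $s$, and the price of stability is the smallest.

**Applications and Related Work.**

*Altruism, taxes and risk [2, 3, 5, 11].* The classical game has $\rho=\sigma=1$. For $\sigma=1$, values $\rho>1$ model altruism [3, 5] and values $0<\rho<1$ model constant taxes [2]. Two of the risk attitudes in [11] correspond to $\sigma=\frac12$ and $\rho\in\{\frac12,1\}$. The reductions are given in [9].

*Smoothness [4, 6, 13].* Reducing a price of anarchy bound to an inequality in two integers is the method of Christodoulou and Koutsoupias [6], later systematized by Roughgarden [13]. Chandan, Paccagnan and Marden [4] treat social costs that differ from the sum of the player costs. They express the price of anarchy for a bounded number of players as a linear program, which they solve numerically for the present model.

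*Spiteful players and random participation [8, 14].* Two lines in the parameter plane have been studied further. For $\sigma=1$, Schröder [14] settles the small values of $\rho$ left open in [9]. Cominetti, Scarsini, Schröder and Stier-Moses [8] determine the price of anarchy for $\rho=\sigma\in(0,1]$.

Our proof keeps the standard reduction and the multipliers of [9]. Treating small loads separately is also a familiar device for inequalities of this kind. Our contribution to the main proof is the identity (5).

## 3 Price of Anarchy

In this section we prove the bound (1). Put

$$
\nu(x,y)=x+\rho x(x-1)-y(1+\rho x).
$$

Let $s$ be a Nash equilibrium. If player $i$ switches to $s_i^*$, then every resource $e$ has load at most $x_e+1$. Summing the inequalities $C_i^\rho(s)\le C_i^\rho(s_i^*,s_{-i})$ over all players therefore gives

$$
\sum_{e\in E}\big[a_e\,\nu(x_e,y_e)+b_e(x_e-y_e)\big]\le0. \tag{2}
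$$

We use the standard reduction in the following form (cf. [9, Lemma 1] and [4]).

**Lemma 1.** *Let $1\le\lambda\le K$, and suppose that*

$$
G(x,y):=K\varphi(y)-\varphi(x)+\lambda\,\nu(x,y)\ge0
$$

*for all integers $x,y\ge0$. Then $C^\sigma(s)\le K\,C^\sigma(s^*)$ for every Nash equilibrium $s$.*

*Proof.* Adding $\lambda$ times the left-hand side of (2), we get

$$
KC^\sigma(s^*)-C^\sigma(s)\ \ge\ \sum_{e\in E}\Big[a_eG(x_e,y_e)+b_e\big((\lambda-1)x_e+(K-\lambda)y_e\big)\Big]\ \ge\ 0. \qquad\square
$$

For $\sigma\ge\frac12$, the threshold of [9] is $h(\sigma)=g(a^*)$, where $a^*=1+\sigma+\sqrt{\sigma(\sigma+2)}$ and

$$
g(a)=\frac{\sigma(a^2-1)}{d(a)},\qquad d(a)=(1+\sigma)a^2-(1+2\sigma)a+2\sigma(1+\sigma).
$$

As stated in [9], this is the maximum of $g$. For completeness, we verify this and the inequality $h(\sigma)<\sigma$. The quadratics $d(a)$ and $d(a)-(a^2-1)$ have positive leading coefficients and negative discriminants, namely $1-4\sigma-12\sigma^2-8\sigma^3$ and $1-4\sigma^2-8\sigma^3$. Hence $d>0$ and $g<\sigma$ on $\mathbb R$. Moreover,

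$$
g'(a)=-\sigma(1+2\sigma)\,\frac{a^2-2(1+\sigma)a+1}{d(a)^2},
$$

so $g$ increases on $[1/a^*,a^*]$ and decreases elsewhere. Its limits at $\pm\infty$ agree, and so $h(\sigma)=\max_{a\in\mathbb R}g(a)$.

**Theorem 1.** *Let $\sigma\ge\frac12$ and $h(\sigma)\le\rho\le2\sigma$; this includes the range $\frac12\le\sigma\le\rho\le2\sigma$. Then every Nash equilibrium $s$ satisfies*

$$
C^\sigma(s)\le\frac{2\rho(1+\sigma)+1}{\rho+1}\;C^\sigma(s^*).
$$

*Proof.* Consider the quadratic form $Q(u,v)=\alpha u^2-\beta uv+\gamma v^2$ with

$$
\alpha=\rho(1+\sigma)-\sigma,\qquad\beta=\rho(1+2\sigma),\qquad\gamma=2\rho\sigma(1+\sigma)+\sigma.
$$

Since $\rho\ge h(\sigma)$, we have $Q(a,1)=d(a)\,(\rho-g(a))\ge0$ for every real $a$. Thus $\alpha\ge0$, and $Q\ge0$ on $\mathbb R^2$ by homogeneity.

We apply Lemma 1 with

$$
K=\frac{2\rho(1+\sigma)+1}{1+\rho},\qquad\lambda=\frac{1+2\sigma}{1+\rho}. \tag{3}
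$$

Here $\lambda\ge1$ because $\rho\le2\sigma$, and $K-\lambda=2\alpha/(1+\rho)\ge0$. Collecting terms gives

$$
(1+\rho)\,G(x,y)=\alpha x(x-1)-\beta xy+\gamma y(y-1)+(2\sigma-\rho)x+2\alpha y. \tag{4}
$$

We expand this around $(\frac32,1)$. Using $\beta-2\alpha=2\sigma-\rho$ and $\alpha+\gamma-\frac32\beta=\frac\rho2(4\sigma^2-1)$, we obtain

$$
\boxed{\,(1+\rho)\,G(x,y)=Q\big(x-\tfrac32,\;y-1\big)+\alpha\big(y-\tfrac54\big)+\tfrac{\rho}{2}(4\sigma^2-1)(y-1).\,} \tag{5}
$$

Now let $x,y\ge0$ be integers.

- If $y\ge2$, all three terms in (5) are non-negative.
- If $y=1$, then (5) equals $\alpha(x-1)(x-2)\ge0$.
- If $y=0$, then (4) equals $\alpha x(x-1)+(2\sigma-\rho)x\ge0$. $\qquad\square$

Lemma 1 also gives the bound of [9] for large $\rho$.

**Theorem 2.** *If $1\le2\sigma\le\rho$, then $C^\sigma(s)\le(\rho+1)\,C^\sigma(s^*)$ for every Nash equilibrium $s$.*

*Proof.* Take $K=1+\rho$ and $\lambda=1$. Both $\rho-\sigma$ and $\sigma(1+\rho)$ are at least $\rho/2$. Hence, for integers $x,y\ge0$,

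$$
G(x,y)=(\rho-\sigma)x(x-1)-\rho xy+\sigma(1+\rho)y(y-1)+\rho y\ \ge\ \tfrac\rho2(x-y)(x-y-1)\ \ge\ 0. \qquad\square
$$

We turn to lower bounds. The tightness of Theorems 1 and 2 is known from [9]. We include it because the same family of games shows that the range in Theorem 1 is exact. The games follow the cyclic constructions in [6, 9, 13].

**Theorem 3.** *Let $\sigma\ge\frac12$ and $\rho>0$. The bounds of Theorems 1 and 2 are attained on their respective ranges. If $\rho\notin[h(\sigma),2\sigma]$, then some game has price of anarchy strictly larger than (1).*

*Proof.* Fix integers $p\ge1$ and $q\ge0$ with $w:=\nu(p,q)>0$. Take $n=p+q+1$ players, resources $e_1,\dots,e_n$ of cost $wx$, and resources $f_1,\dots,f_n$ of cost $\rho x$. With indices taken modulo $n$, player $i$ has the two disjoint strategies

$$
s_i=\{e_{i+1}\}\cup\{f_{i+1},\dots,f_{i+p}\},\qquad t_i=\{e_i\}\cup\{f_{i+p+1},\dots,f_{i+p+q}\}.
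$$

In the profile $s$ she pays $w+\rho p(1+\rho(p-1))$. After switching she would pay $w(1+\rho)+\rho q(1+\rho p)$. The two amounts agree by the choice of $w$. So $s$ is a Nash equilibrium, and the price of anarchy is at least

$$
\frac{C^\sigma(s)}{C^\sigma(t)}=\frac{w+\rho\varphi(p)}{w+\rho\varphi(q)}.
$$

For $(p,q)=(2,1)$ we have $w=1$, and the ratio equals (1). For $(p,q)=(1,0)$ we again have $w=1$, and the ratio equals $\rho+1$. This exceeds (1) when $\rho>2\sigma$.

Finally, let $\rho<h(\sigma)$, so that $Q(a^*,1)<0$. Take $K$ and $\lambda$ as in (3), and let $p=\lceil a^*q\rceil$. The identity (4) holds for every $\rho$, so for large $q$ we have

$$
w=\rho a^*(a^*-1)q^2+O(q)>0,\qquad(1+\rho)\,G(p,q)=Q(a^*,1)\,q^2+O(q)<0.
$$

Since $K-1=\lambda\rho$, it follows that $KC^\sigma(t)-C^\sigma(s)=n\rho\,G(p,q)<0$. $\qquad\square$

## 4 Price of Stability

In this section we reprove the price of stability bound of [9, Theorem 4]. Like that proof, which follows Christodoulou, Koutsoupias and Spirakis [7], we combine (2) with the minimality of the potential, and we use the same multipliers. The inequality below appears in the proof of [9, Lemma 2], where it is established by case distinctions and a minimization over $c$. We observe that its left-hand side is the expectation of a non-negative random variable.

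**Lemma 2.** *For all integers $x,y\ge0$ and all $c\in[0,1]$,*

$$
c^2x(x-1)-2cx(y-1)+y(y-1)\ge0.
$$

*Proof.* Let $X$ be binomial with $x$ trials and success probability $c$. Then $\mathbb E[X]=cx$ and $\mathbb E[X(X-1)]=c^2x(x-1)$. The left-hand side therefore equals $\mathbb E[(X-y)(X-y+1)]$, and a product of two consecutive integers is non-negative. $\qquad\square$

**Theorem 4.** *Let $\sigma>0$ and $R=\sqrt{\sigma(\sigma+2)}$, and suppose that $2\sigma/(1+\sigma+R)\le\rho\le2\sigma$. Then some Nash equilibrium $s$ satisfies*

$$
C^\sigma(s)\le K\,C^\sigma(s^*),\qquad\text{where } K=\frac{R+\sigma}{R+\rho-\sigma}.
$$

*Proof.* Let $s$ minimize Rosenthal's potential

$$
\Phi(s)=\sum_{e\in E}\Big[a_e\big(x_e+\tfrac\rho2x_e(x_e-1)\big)+b_ex_e\Big].
$$

A deviation of player $i$ changes $\Phi$ and $C_i^\rho$ by the same amount. Hence $s$ is a Nash equilibrium, and (2) holds.

Since $\sigma<R<1+\sigma$, the number $c=1+\sigma-R$ lies in $(0,1)$. Its inverse is $1+\sigma+R$. The assumptions on $\rho$ give $K\ge1$ and

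$$
\delta:=\frac{K-1}{\rho}\ge0,\qquad\eta:=K-\delta=\frac{\rho(1+\sigma+R)-2\sigma}{\rho\,(R+\rho-\sigma)}\ge0.
$$

We add to $KC^\sigma(s^*)-C^\sigma(s)$ two non-positive quantities: $\delta$ times the left-hand side of (2), and $\eta\,(\Phi(s)-\Phi(s^*))$. This yields

$$
KC^\sigma(s^*)-C^\sigma(s)\ge\sum_{e\in E}\big[a_eH(x_e,y_e)+b_e(K-1)x_e\big],
$$

where

$$
H(x,y)=\big(K-1-\sigma+\tfrac{\rho\eta}{2}\big)x(x-1)-(K-1)\,x(y-1)+\big(K\sigma-\tfrac{\rho\eta}{2}\big)y(y-1).
$$

The definition of $K$ gives $\rho\eta=2\sigma-(K-1)(1+R-\sigma)$. Substituting this, we find

$$
H(x,y)=\frac{K-1}{2c}\Big[c^2x(x-1)-2cx(y-1)+y(y-1)\Big],
$$

which is non-negative by Lemma 2. $\qquad\square$

We do not revisit the matching lower bound for the price of stability or the results on symmetric network games in [9].

## 5 Remarks and Additional Insights

*The choice of the point $(\frac32,1)$.* The tight game for Theorem 1 has the load pairs $(1,1)$ and $(2,1)$, so $G$ must vanish at both. Its derivative in $x$ then vanishes at their midpoint. Expanding there leaves $x$ only inside $Q$, and the remainder is an affine function of $y$ alone.

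*The role of the hypotheses.* The condition $\rho\ge h(\sigma)$ says exactly that $Q$ is positive semidefinite, and $\rho\le2\sigma$ says that $G(1,0)\ge0$. The condition $\sigma\ge\frac12$ fixes the sign of the last term in (5).

*Random participation [8].* Cominetti et al. show that for $\rho=\sigma$ the bound (1) remains valid down to the real root $\bar\sigma\approx0.3774$ of $8\sigma^3+4\sigma^2=1$. This too follows from (5). For $\rho=\sigma\ge\bar\sigma$ we have $\alpha=\sigma^2$ and $\beta^2-4\alpha\gamma=\sigma^2(1-4\sigma^2-8\sigma^3)\le0$, so $Q\ge0$. For $y\ge2$, the last two terms of (5) add up to at least $\frac\sigma4(8\sigma^2+3\sigma-2)(y-1)$, which is positive because $\bar\sigma>\frac38$. The cases $y\in\{0,1\}$ are unchanged.
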